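\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\del}{\partial}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{font=\normalfont}

\title[Drift-harmonic functions via Steklov eigenvalues]{Drift-harmonic functions on asymptotically paraboloidal manifolds via Steklov eigenvalues}
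\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Law's classification of polynomial growth drift-harmonic functions on asymptotically paraboloidal manifolds. We show that the frequency is almost monotone, with a constant independent of the solution, and that the normalized Steklov eigenvalues of large sublevel sets converge to the Laplace eigenvalues of the asymptotic cross-section. Together with a mean value inequality, these facts yield the dimension formula, the exact growth rates, and asymptotic separation of variables. The argument needs no induction over eigenvalues and uses only part of the original hypotheses.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the main result}

On the paraboloid $dr^2 + r g_X$ with potential $f=-r$, the drift Laplacian $\L_f = \Delta - \nabla_{\nabla f}$ separates variables. An eigenfunction $\Theta$ of $-\Delta_{g_X}$ with eigenvalue $\lambda$ gives a solution of $\L_f u=0$ that behaves like $r^\lambda\Theta$ at infinity. Law \cite{law} proved that this picture survives on \emph{asymptotically paraboloidal} (AP) manifolds, a class containing the Bryant soliton. The purpose of this paper is to give a simpler proof of his theorem.

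An AP manifold $(M^n,g,r)$ has a closed asymptotic cross-section $(\Sigma^{n-1},g_X)$; both notions are recalled in \S\ref{sec:geometry}. Write $0=\lambda_1<\lambda_2<\cdots$ for the distinct eigenvalues of $-\Delta_{g_X}$ and $m_1,m_2,\ldots$ for their multiplicities. The potential $f\in C^\infty(M)$ is subject to the following condition.

\begin{assumption}\label{assump:f}
For large $r$ we have $f=f(r)$, with $f'=-1+\O(r^{-1})$, $f''=\O(r^{-3/2})$ and $f'''=\O(r^{-3/2})$.
\end{assumption}

Let $\H$ be the space of \emph{drift-harmonic} functions, that is, solutions of $\L_fu=0$ on $M$. For $d\in\R$ put
\[
\H_d=\{u\in\H : u=\O(r^d)\text{ as }r\to\infty\},\qquad \mathring{\H}_d=\H_d\setminus\bigcup_{\epsilon>0}\H_{d-\epsilon}.
\]
The terms in (a) and (d) below go back to Colding and Minicozzi \cite{cm} and are explained in Definition \ref{def:sep}.

\begin{theorem}[{Law \cite[Theorem 1.2]{law}}]\label{thm:main}
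Suppose that $(M^n,g,r)$ is an AP manifold and that $f$ satisfies Assumption \ref{assump:f}. Let $d\in\R$.
\begin{enumerate}[label=(\alph*)]
\item Every nonzero $u\in\H_d$ $(C,\tau)$-asymptotically separates variables, for some $C,\tau>0$.
\item Every nonzero $u\in\H_d$ lies in $\mathring{\H}_{\lambda_\ell}$ for some $\ell\in\N$.
\item $\dim\H_d=\sum_{\{k\,:\,\lambda_k\le d\}}m_k$.
\item For some $C,\tau>0$, the space $\H_d$ has a basis $\B_d$ whose elements are pairwise $(C,\tau)$-asymptotically orthogonal.
\end{enumerate}
\end{theorem}

In \cite{law} the growth condition is written $|u|\le C(r^d+1)$. This agrees with ours when $d\ge0$. For $d<0$ it must be read as above, since otherwise the constants would violate (b) and (c).

Law's proof is an induction on $\ell$ in which solutions are alternately controlled and constructed. The control comes from iterating the preservation of almost orthogonality of \cite{cm}. The construction adapts work of Ding \cite{ding}, Xu \cite{xu} and Huang \cite{huang}, and rests on a parabolic blowdown, Schauder estimates, a three circles theorem and boundary barriers. Related dimension counts in asymptotically conical settings appear in Lin \cite{lin} and, recently, Cai--Lai \cite{cailai}. Bernstein \cite{bernstein} applied frequency methods to drift Laplacians on conical ends.

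Our proof dispenses with the induction, the preservation of almost orthogonality, the blowdown and the barriers, and it quotes no lemma from \cite{law}. From outside we use only standard elliptic theory on fixed compact domains. We never need the bounds on $f'''$, on $\nabla\eta$, or on the $C^2$ norms of the level set metrics (see Definition \ref{def:AP}).

\subsection{Overview of the proof}

Everything is expressed through Almgren's frequency $U$ \cite{almgren,gl}, normalized as in \cite{law}. The number $U(\rho)$ is both the growth rate of $u$ at the level $\{r=\rho\}$ and the Rayleigh quotient of $u$ for a Steklov problem on $\{r\le\rho\}$. We estimate it from both points of view.

\subsubsection{Uniform almost monotonicity}
We prove that $(1+U)e^{-Ar^{-\mu}}$ is nondecreasing, for constants $A,\mu>0$ that do not depend on $u$. Law \cite[\S3.3, \S5.5]{law} also derives almost monotonicity from a Rellich identity. He does so for one polynomial growth solution at a time, and only after the inductive hypothesis has supplied lower bounds for it. The point here is that no such information is required: every error term can be measured against the weighted energy and the boundary $L^2$ norm of $u$ itself. The estimate therefore applies to solutions that are defined only on a sublevel set.

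\subsubsection{Steklov eigenvalues}
The weight $e^{-f}$ grows exponentially, so the energy on $\{r\le\rho\}$ is governed by a thin collar of the boundary. Consequently the Steklov eigenvalues converge at a power rate to the eigenvalues of $-\Delta_{g_X}$.

\subsubsection{Combining the two}
The upper bound in (c) is now the min-max principle. For the lower bound we take limits of the first Steklov eigenspaces, which monotonicity controls all the way inward. This follows the exhaustion method of \cite{ding,xu,huang,law}, with Steklov eigenfunctions in place of prescribed Dirichlet data. Finally, the positive term in the monotonicity formula measures the failure of $u$ to separate variables. Temple's inequality \cite{temple,kato} bounds it from below and forces $U$ to converge at a power rate, which gives (a) and (d). This step is analogous to the convergence of Dirichlet quotients for parabolic equations \cite{fs}. We pass from $L^2$ bounds to pointwise bounds by Moser's iteration \cite{moser}.

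\subsection*{Organization}
Section \ref{sec:geometry} records the geometry of the end, and \S\ref{sec:tools} proves the estimates just described. In \S\ref{sec:top} we deduce Theorem \ref{thm:main} from a dimension count and an asymptotic expansion. These are established in \S\ref{sec:count} and \S\ref{sec:asymp}.

\section{Geometry of the end}\label{sec:geometry}

\subsection{AP manifolds}

\begin{definition}[{\cite[Definition 2.1]{law}}]\label{def:AP}
Let $(M^n,g)$, $n\ge3$, be complete, connected and oriented, and let $r:M\to[0,\infty)$ be smooth, proper and unbounded. Set $\eta=\nabla^2r^2-g-dr^2$. We call $(M,g,r)$ an \textbf{AP manifold} if, for some $\mu>0$ and as $r\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item $|\nabla r|=1+\O(r^{-\mu})$;
\item $|\eta|=\O(r^{-\mu})$ and $|\nabla\eta|=\O(r^{-1})$;
\item the metrics $h_\rho=\rho^{-1}g|_{\{r=\rho\}}$ stay bounded in $C^2$.
\end{enumerate}
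\end{definition}

Only (i) and the first half of (ii) will be used. Fix any $R_0>0$ such that $r$ has no critical point in $\{r\ge R_0\}$. The flow of $\del_r=\nabla r/|\nabla r|^2$ identifies this set with $[R_0,\infty)\times\Sigma$ for a closed manifold $\Sigma$, and there
\[
g=|\nabla r|^{-2}dr^2+r\,h_r .
\]
(In \cite{law}, $r$ is translated so that $R_0=0$. We keep $R_0>0$ because $h_r$ and the weights below are singular at $r=0$. The hypotheses we use are invariant under translating $r$.) A prime denotes $\del_r$. The set $B_\rho=\{r<\rho\}$ is precompact for $\rho\ge R_0$, and it is connected because $M$ retracts onto its closure.

\subsection{Conventions}

We decrease $\mu$ so that $\mu\le\frac12$, and put
\[
W(r)=r^{\frac{n-3}{2}}e^{-f(r)},\qquad \beta=W'/W .
\]
All that we need from Assumption \ref{assump:f} is
\begin{equation}\label{eq:beta}
\beta=1+\O(r^{-\mu}),\qquad \beta'=\O(r^{-1-\mu}).
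\end{equation}
Fix $R>4\max\{R_0,1\}$ such that $f=f(r)$ and $\frac12\le\beta\le2$ on $\{r\ge R/4\}$. Then
\begin{equation}\label{eq:Wsmall}
W(\rho/2+1)\le 2e^{-\rho/4}\,W(\rho)\qquad\text{for }\rho\ge R.
\end{equation}
In \S\S\ref{sec:geometry}--\ref{sec:tools}, constants $C$ and $\O$-terms depend only on $(M,g,r,f)$ unless stated otherwise.

\subsection{The cross-section and its quadratic forms}

For functions $\phi,\psi$ on $\Sigma$ define $dm_r=|\nabla r|\,\dvol_{h_r}$ and
\[
\inner{\phi}{\psi}_r=\int_\Sigma\phi\psi\,dm_r,\qquad
\E_r(\phi,\psi)=\int_\Sigma\inner{d\phi}{d\psi}_{h_r}\,|\nabla r|^{-1}\,\dvol_{h_r}.
\]
We write $\norm{\phi}_r^2=\inner{\phi}{\phi}_r$ and $\E_r(\phi)=\E_r(\phi,\phi)$. When these forms are applied to functions on $M$, the functions are restricted to the level $r$. The next lemma is the computation of \cite[\S2.3]{law}.

\begin{lemma}\label{lem:forms}
The metrics $h_r$ converge uniformly to a continuous metric $g_X$ on $\Sigma$. Let $\inner{\cdot}{\cdot}_X$, $\norm{\cdot}_X$ and $\E_X$ be its $L^2$ product, $L^2$ norm and Dirichlet form. For every $\phi\in H^1(\Sigma)$,
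\begin{align}
\del_r\,dm_r&=\O(r^{-1-\mu})\,dm_r, & \del_r\E_r(\phi)&=\O(r^{-1-\mu})\,\E_r(\phi),\label{eq:derivforms}\\
dm_r&=e^{\O(r^{-\mu})}\,\dvol_{g_X}, & \E_r(\phi)&=e^{\O(r^{-\mu})}\,\E_X(\phi).\label{eq:limforms}
\end{align}
\end{lemma}

\begin{proof}
The definition of $\eta$ says that $2r\nabla^2r=g-dr^2+\eta$. Hence
\[
\del_r\log|\nabla r|=\frac{\nabla^2r(\nabla r,\nabla r)}{|\nabla r|^4}=\O(r^{-1-\mu}),\qquad
\del_r(rh_r)=\frac{2\nabla^2r|_{T\Sigma}}{|\nabla r|^2}=\frac{h_r+r^{-1}\eta|_{T\Sigma}}{|\nabla r|^2}.
\]
The second identity gives $-Cr^{-1-\mu}h_r\le\del_rh_r\le Cr^{-1-\mu}h_r$. This proves \eqref{eq:derivforms}. Integrating to infinity, and using $|\nabla r|\to1$, gives the limit $g_X$ and \eqref{eq:limforms}.
\end{proof}

Let $0=\kappa_1\le\kappa_2\le\cdots$ be the eigenvalues of $-\Delta_{g_X}$, that is, of the form $\E_X$, \emph{repeated according to multiplicity}. Let $\phi_1,\phi_2,\ldots\in H^1(\Sigma)$ be corresponding orthonormal eigenfunctions.

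For $r\ge R/4$, the divergence theorem and the coarea formula read
\begin{align}
rW\inner{u'}{v}_r&=\int_{B_r}\big(\inner{\nabla u}{\nabla v}+v\,\L_fu\big)e^{-f},\label{eq:green}\\
\frac{d}{dr}\int_{B_r}\inner{\nabla u}{\nabla v}e^{-f}&=W\big(r\inner{u'}{v'}_r+\E_r(u,v)\big).\label{eq:coarea}
\end{align}

\section{Analytical tools for drift-harmonic functions}\label{sec:tools}

\subsection{The frequency and related quantities}

Let $u\not\equiv0$ be smooth and drift-harmonic on $M$ or on some $\overline B_\rho$. Define
\[
I=\norm{u}_r^2,\qquad D=r\inner{u'}{u}_r,\qquad U=\frac DI,\qquad
S=\frac{\norm{ru'-Uu}_r^2}{I}=\frac{r^2\norm{u'}_r^2}{I}-U^2 .
\]
The functions $I$, $D$, $U$ and the product $\inner{\cdot}{\cdot}_r$ are those of \cite{law}. We have $I>0$ at every level. Indeed, if $I(s)=0$, then $u=0$ on $B_s$ by the maximum principle, and $u\equiv0$ by unique continuation \cite{aronszajn}.

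\begin{definition}\label{def:sep}
Let $\nu=\nabla r/|\nabla r|$. A nonzero $u\in\H$ \textbf{$(C,\tau)$-asymptotically separates variables} if
\begin{equation}\label{eq:sep}
\int_{\{\rho_1\le r\le\rho_2\}}r^{-\frac{n+1}{2}}\big(r\inner{\nabla u}{\nu}-Uu|\nabla r|\big)^2\le C^2\rho_1^{-2\tau}I(\rho_2)\qquad\text{whenever }\rho_2>\rho_1\ge R_0.
\end{equation}
Two functions $u,v\in\H$ are \textbf{$(C,\tau)$-asymptotically orthogonal} if $|\inner{u}{v}_\rho|\le C\rho^{-\tau}\norm{u}_\rho\norm{v}_\rho$ for all $\rho\ge R_0$.
\end{definition}

Since $\inner{\nabla u}{\nu}=|\nabla r|u'$, the coarea formula shows that the left side of \eqref{eq:sep} equals $\int_{\rho_1}^{\rho_2}SI\,\frac{dr}r$.

By \eqref{eq:green}, the weighted energy is
\[
E(r):=\int_{B_r}|\nabla u|^2e^{-f}=W(r)D(r),
\]
so $D,U\ge0$. By \eqref{eq:derivforms},
\begin{equation}\label{eq:I'}
I'=\frac{2D}{r}+\O(r^{-1-\mu})I,\qquad\text{that is,}\qquad(\log I)'=\frac{2U}{r}+\O(r^{-1-\mu}).
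\end{equation}
As $r^{-1-\mu}$ is integrable, it follows that
\begin{equation}\label{eq:Imono}
I(s)+\int_s^tD\,\frac{dr}{r}\le C\,I(t)\qquad\text{for }R/4\le s\le t.
\end{equation}

\subsection{Almost monotonicity of the frequency}

\begin{proposition}\label{prop:mono}
There are constants $C,A>0$ with the following property. If $\rho\ge R$ and $u\in C^\infty(\overline B_\rho)$ is nonzero and drift-harmonic, then on $[R,\rho]$
\begin{equation}\label{eq:mono}
rU'\ge 2S-Cr^{-\mu}(1+U).
\end{equation}
In particular, $(1+U)e^{-Ar^{-\mu}}$ is nondecreasing on $[R,\rho]$.
\end{proposition}

\begin{proof}
After restricting $u$, it suffices to prove \eqref{eq:mono} at $r=\rho$. By \eqref{eq:coarea} we have $E'=N+T$, where
\[
N=rW\norm{u'}_r^2,\qquad T=W\E_r(u)
\]
are the normal and tangential parts of the energy.

We first derive a Rellich identity. Apply \eqref{eq:green} and \eqref{eq:coarea} with a function $v$ equal to $u'$ on $\{r\ge R/4\}$. This gives $N'=W\big(r\inner{u'}{u''}_r+\E_r(u,u')\big)$. Differentiating the definitions of $N$ and $T$ and using \eqref{eq:derivforms}, we therefore get
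\[
(N+T)'=2N'+\beta E'+\frac Nr+\O(r^{-1-\mu})E'.
\]
Thus $(T-N)'\ge\beta E'-Cr^{-1-\mu}E'$. Since $|T-N|\le E'$ and $\beta'=\O(r^{-1-\mu})$, the function $Z=\beta^{-1}(T-N)-E$ satisfies
\begin{equation}\label{eq:Z'}
Z'\ge-Cr^{-1-\mu}E'.
\end{equation}

Next we choose a starting point from which to integrate. By the mean value theorem, some $s\in[\rho/2-1,\rho/2]$ has $E'(s)\le E(\rho/2)$. Then $Z(s)\ge-2E'(s)-E(s)\ge-3E(\rho/2)$. Since $E$ and $W$ are nondecreasing, \eqref{eq:Imono} gives
\[
\frac{E(\rho/2)}{\rho\,W(\rho/2+1)}\le\int_{\rho/2}^{\rho/2+1}D\,\frac{dr}{r}\le C\,I(\rho).
\]
By \eqref{eq:Wsmall}, this means $E(\rho/2)\le C\rho e^{-\rho/4}W(\rho)I(\rho)$. Integrating \eqref{eq:Z'} over $[s,\rho]$, we obtain
\[
Z(\rho)\ge-3E(\rho/2)-C\rho^{-1-\mu}E(\rho)\ge-C\rho^{-1-\mu}\,W(\rho)\big(I(\rho)+D(\rho)\big).
\]

Finally, $WD'=E'-\beta E=2N+\beta Z$. So at $r=\rho$ we have $rD'\ge2r^2\norm{u'}_r^2-Cr^{-\mu}(I+D)$. Combining this with \eqref{eq:I'},
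\[
rU'=\frac{rD'}{I}-U\frac{rI'}{I}\ge\frac{2r^2\norm{u'}_r^2}{I}-2U^2-Cr^{-\mu}(1+U),
\]
which is \eqref{eq:mono}. The last assertion follows with $A=C/\mu$, because $S\ge0$.
\end{proof}

\subsection{A mean value inequality}

\begin{lemma}\label{lem:mvi}
If $\rho\ge R$ and $u\in C^\infty(\overline B_{2\rho})$ is drift-harmonic, then $\sup_{B_\rho}u^2\le C\,I(2\rho)$.
\end{lemma}

\begin{proof}
For $p\ge2$ let $v=|u|^{p/2}$ and $J_p(r)=\norm{v}_r^2$. No constant below depends on $p$. We have $\L_f|u|^p=p(p-1)|u|^{p-2}|\nabla u|^2\ge2|\nabla v|^2$ almost everywhere. So \eqref{eq:derivforms}, and \eqref{eq:green} applied to the pair $(|u|^p,1)$, give
\begin{equation}\label{eq:Jp}
rJ_p'+Cr^{-\mu}J_p\ge\frac{2}{W(r)}\int_{B_r}|\nabla v|^2e^{-f}\ge C^{-1}\int_{r-1}^r\big(\norm{v'}_X^2+\E_X(v)\big)\,ds .
\end{equation}
The second inequality uses \eqref{eq:coarea}, \eqref{eq:limforms} and $\beta\le2$. In particular, $J_p(s)\le CJ_p(t)$ for $\rho\le s\le t\le2\rho$.

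Let $\alpha=\frac n{n-1}$. The Sobolev trace embedding $H^1([0,1]\times\Sigma)\to L^{2\alpha}(\Sigma)$, together with the fundamental theorem of calculus in the first variable, gives
\[
\norm{v(r,\cdot)}_{L^{2\alpha}(\Sigma)}^2\le C\int_{r-1}^r\big(\norm{v'}_X^2+\E_X(v)\big)\,ds+C\norm{v(r,\cdot)}_X^2 .
\]
By \eqref{eq:Jp}, we get $J_{\alpha p}^{1/\alpha}\le C_1rJ_p'+C_2J_p$. Divide by $r$, integrate over $[s,t]\subset[\rho,2\rho]$, and use the almost monotonicity of $J_p$ and $J_{\alpha p}$. The result is
\[
\frac{t-s}{\rho}\,J_{\alpha p}(s)^{1/\alpha}\le C\,J_p(t).
\]
With $p_i=2\alpha^i$ and $s_i=(1+2^{-i})\rho$, this becomes
\[
J_{p_{i+1}}(s_{i+1})^{1/p_{i+1}}\le(C2^i)^{1/p_i}J_{p_i}(s_i)^{1/p_i}.
\]
The product of the factors $(C2^i)^{1/p_i}$ converges, so $J_{p_i}(\rho)^{1/p_i}\le C\,I(2\rho)^{1/2}$ for all $i$. Let $i\to\infty$ and apply the maximum principle.
\end{proof}

By Proposition \ref{prop:mono}, every nonzero $u\in\H$ has a limiting frequency
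\[
\lambda(u):=\lim_{r\to\infty}U(r)\in[0,\infty].
\]

\begin{corollary}\label{cor:order}
A nonzero $u\in\H$ belongs to $\H_d$ if and only if $\lambda(u)\le d$. In that case
\begin{equation}\label{eq:Uupper}
1+U(r)\le(1+d)\,e^{Ar^{-\mu}}\qquad\text{for }r\ge R.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:I'}, $\log I(r)/\log r\to2\lambda(u)$. So $u\in\H_d$ implies $\lambda(u)\le d$. Conversely, if $\lambda(u)\le d$, then Proposition \ref{prop:mono} gives \eqref{eq:Uupper}. Integrating \eqref{eq:I'} then gives $I=\O(r^{2d})$, and Lemma \ref{lem:mvi} gives $u\in\H_d$.
\end{proof}

\subsection{Steklov eigenvalues of sublevel sets}

For $\rho\ge R$ consider the problem
\[
\L_f\psi=0\ \text{ in }B_\rho,\qquad\rho\,\psi'=\sigma\psi\ \text{ on }\{r=\rho\}.
\]
This is a Steklov problem with smooth positive densities on a compact connected manifold with boundary. We use the following standard facts, which come from compactness of the trace map and elliptic regularity; see \cite{cggs} for a survey. The spectrum is a sequence $0=\sigma_1(\rho)\le\sigma_2(\rho)\le\cdots\to\infty$. There are corresponding eigenfunctions $\psi_j\in C^\infty(\overline B_\rho)$ whose boundary values form an orthonormal basis of $L^2(dm_\rho)$. Moreover
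\begin{equation}\label{eq:minmax}
\sigma_j(\rho)=\min_V\ \max_{0\ne v\in V}\ \frac{\int_{B_\rho}|\nabla v|^2e^{-f}}{W(\rho)\norm{v}_\rho^2},
\end{equation}
where $V$ ranges over the $j$-dimensional subspaces of $H^1(B_\rho)$ on which the trace is injective.

For drift-harmonic $v$, the quotient in \eqref{eq:minmax} is the frequency of $v$ at $\rho$. It is at most $\sigma_j(\rho)$ on
\[
V_j(\rho):=\operatorname{span}\{\psi_1,\ldots,\psi_j\}.
\]

\begin{proposition}\label{prop:steklov}
For each fixed $j$, we have $\sigma_j(\rho)=\kappa_j+\O(\rho^{-\mu})$ as $\rho\to\infty$.
\end{proposition}

\begin{proof}
Constants may depend on $j$ here. For the upper bound, let $\chi(r)=\min\{1,(r-\rho/2)_+\}$ and test \eqref{eq:minmax} with the functions $\chi\phi$, where $\phi\in\operatorname{span}\{\phi_1,\ldots,\phi_j\}$. By \eqref{eq:coarea} and \eqref{eq:limforms}, the energy of $\chi\phi$ is at most
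\[
\Big(C\rho\,W(\rho/2+1)+(1+C\rho^{-\mu})\,\kappa_j\int_{\rho/2}^\rho W\,dr\Big)\norm{\phi}_\rho^2 .
\]
The first term is controlled by \eqref{eq:Wsmall}. Also $\int_{\rho/2}^\rho W\le(1+C\rho^{-\mu})W(\rho)$, by \eqref{eq:beta} and $W'=\beta W$. Hence $\sigma_j(\rho)\le\kappa_j+C\rho^{-\mu}$.

For the lower bound, let $P$ be the $L^2(g_X)$-orthogonal projection onto $\{\phi_1,\ldots,\phi_{j-1}\}^\perp$. By counting dimensions, we can choose a nonzero $u\in V_j(\rho)$ with $Pu(\rho,\cdot)=u(\rho,\cdot)$. The function $z(r)=\norm{Pu(r,\cdot)}_X^2$ satisfies
\[
\kappa_jz\le\E_X(u),\qquad|z'|\le\rho^{-1/2}z+\rho^{1/2}\norm{u'}_X^2 .
\]
Integrate the derivative of $(W-W(\rho/2))z$ over $[\rho/2,\rho]$. This gives
\[
\kappa_j\big(W(\rho)-W(\rho/2)\big)z(\rho)\le\int_{\rho/2}^\rho W\Big((\beta+\rho^{-1/2})\,\E_X(u)+\kappa_j\rho^{1/2}\norm{u'}_X^2\Big)\,dr .
\]
If $\rho\ge4\kappa_j^2$, then $\kappa_j\rho^{1/2}\le r$ on the range of integration. By \eqref{eq:beta}, \eqref{eq:limforms} and \eqref{eq:coarea}, the right side is then at most
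\[
(1+C\rho^{-\mu})E(\rho)\le(1+C\rho^{-\mu})\,\sigma_j(\rho)\,W(\rho)\,z(\rho).
\]
Since $z(\rho)>0$, \eqref{eq:Wsmall} yields $\sigma_j(\rho)\ge\kappa_j-C\rho^{-\mu}$.
\end{proof}

The last tool is Temple's inequality \cite{temple,kato} for the Dirichlet-to-Neumann map.

\begin{lemma}\label{lem:temple}
For nonzero $u\in\H$ and $k\in\N$, we have $S\ge(U-\sigma_k)(\sigma_{k+1}-U)$ at every level $r\ge R$.
\end{lemma}

\begin{proof}
Let $\psi_j$ be the eigenfunctions on $B_r$ and put $c_j=\inner{u}{\psi_j}_r$. By \eqref{eq:green}, $\inner{ru'}{\psi_j}_r=\inner{u}{r\psi_j'}_r=\sigma_jc_j$. Parseval's identity gives $\sum(\sigma_j-U)c_j^2=0$ and $\sum(\sigma_j-U)^2c_j^2=SI$. No eigenvalue lies strictly between $\sigma_k$ and $\sigma_{k+1}$, so
\[
0\le\sum_j(\sigma_j-\sigma_k)(\sigma_j-\sigma_{k+1})c_j^2=\big(S-(U-\sigma_k)(\sigma_{k+1}-U)\big)I.\qedhere
\]
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to two statements}\label{sec:top}

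From now on, constants may depend on the solutions under consideration. The following results are proved in \S\ref{sec:count} and \S\ref{sec:asymp} respectively.

\begin{theorem}\label{thm:count}
For $k\in\N$ and $d\in\R$, we have $\dim\H_d\ge k$ if and only if $\kappa_k\le d$.
\end{theorem}

\begin{theorem}\label{thm:asymp}
Let $u\in\H$ be nonzero, with $\lambda=\lambda(u)<\infty$. Then $\lambda$ is an eigenvalue of $-\Delta_{g_X}$. There are $C>0$, $\tau\in(0,\mu)$ and a nonzero \emph{profile} $\Theta_u\in L^2(\Sigma)$ such that
\begin{equation}\label{eq:asymp}
\int_\rho^\infty S\,\frac{dr}r\le C\rho^{-2\tau},\qquad\norm{\rho^{-\lambda}u(\rho,\cdot)-\Theta_u}_X\le C\rho^{-\tau}\qquad\text{for }\rho\ge R_0 .
\end{equation}
If $v$ is another such function and $\lambda(v)\ne\lambda(u)$, then $\inner{\Theta_u}{\Theta_v}_X=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (c) restates Theorem \ref{thm:count}.

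Let $u\in\H_d$ be nonzero. Corollary \ref{cor:order} shows that $u\in\mathring\H_{\lambda(u)}$, and $\lambda(u)$ is an eigenvalue by Theorem \ref{thm:asymp}. This proves (b).

By \eqref{eq:Imono}, and because $I$ is continuous and positive on $[R_0,R]$, we have $I(r)\le CI(\rho_2)$ for $R_0\le r\le\rho_2$. Hence \eqref{eq:asymp} gives $\int_{\rho_1}^{\rho_2}SI\,\frac{dr}r\le C\rho_1^{-2\tau}I(\rho_2)$. This proves (a).

For (d), consider the linear map
\[
L_\ell:\H_{\lambda_\ell}\to L^2(\Sigma),\qquad L_\ell u=\lim_{\rho\to\infty}\rho^{-\lambda_\ell}u(\rho,\cdot).
\]
By Theorem \ref{thm:asymp}, $L_\ell u=\Theta_u\neq0$ if $\lambda(u)=\lambda_\ell$, and $L_\ell u=0$ otherwise. Its kernel is therefore $\H_{\lambda_{\ell-1}}$, read as $\{0\}$ when $\ell=1$. By (c), its image has dimension $m_\ell$. For each $\lambda_\ell\le d$, choose $m_\ell$ functions in $\H_{\lambda_\ell}$ whose images are orthonormal. Together these functions form a basis $\B_d$ of $\H_d$. By the last assertion of Theorem \ref{thm:asymp}, all their profiles are orthonormal.

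Let $\tau$ be the smallest of the exponents attached to the members of $\B_d$. For distinct $u,v\in\B_d$, \eqref{eq:asymp} and \eqref{eq:limforms} give
\[
\rho^{-\lambda(u)-\lambda(v)}\inner{u}{v}_\rho=\O(\rho^{-\tau}),\qquad\rho^{-\lambda(u)}\norm{u}_\rho\to1,\qquad\rho^{-\lambda(v)}\norm{v}_\rho\to1 .
\]
This proves (d).
\end{proof}

\section{The dimension count: proof of Theorem \ref{thm:count}}\label{sec:count}

Suppose that $\H_d$ contains a $k$-dimensional subspace $V$. Since $I>0$ for nonzero solutions, $V$ is admissible in \eqref{eq:minmax}. So \eqref{eq:Uupper} gives $1+\sigma_k(\rho)\le(1+d)e^{A\rho^{-\mu}}$. Letting $\rho\to\infty$ and using Proposition \ref{prop:steklov}, we find $\kappa_k\le d$.

Conversely, suppose $\kappa_k\le d$. For each integer $i\ge R$, every nonzero $u\in V_k(i)$ has $U(i)\le\sigma_k(i)$. By Proposition \ref{prop:mono}, it follows that
\begin{equation}\label{eq:inward}
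1+U(r)\le(1+\sigma_k(i))\,e^{Ar^{-\mu}}\qquad\text{for }R\le r\le i.
\end{equation}
Choose a basis $u_{i,1},\ldots,u_{i,k}$ of $V_k(i)$ that is orthonormal for $\inner{\cdot}{\cdot}_R$. Because $\sigma_k(i)\to\kappa_k$, the estimates \eqref{eq:inward} and \eqref{eq:I'} bound $\norm{u_{i,j}}_r$ for each fixed $r\ge R$, uniformly in $i\geq r$. By Lemma \ref{lem:mvi}, the $u_{i,j}$ are locally uniformly bounded.

By interior elliptic estimates, a subsequence converges in $C^\infty_{\mathrm{loc}}(M)$ to functions $u_1,\ldots,u_k\in\H$. These are still orthonormal for $\inner{\cdot}{\cdot}_R$, hence linearly independent. Passing to the limit in \eqref{eq:inward} at each fixed $r$ shows that $\lambda(u_j)\le\kappa_k\le d$. By Corollary \ref{cor:order}, $u_j\in\H_d$ for every $j$. \qed

\section{Asymptotic behavior: proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

By continuity, it suffices to prove \eqref{eq:asymp} for large $\rho$.

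\medskip
\noindent\textbf{Step 1: $\lambda$ is an eigenvalue.}
Otherwise, Theorem \ref{thm:count} would give $\H_\lambda=\H_d$ for some $d<\lambda$. But by Corollary \ref{cor:order}, $u$ lies in the first space and not in the second.

\medskip
\noindent\textbf{Step 2: the frequency converges at a power rate.}
We claim that
\begin{equation}\label{eq:rate}
|U-\lambda|\le Cr^{-\gamma}\qquad\text{for some }\gamma\in(0,\mu).
\end{equation}
By \eqref{eq:Uupper}, $U\le\lambda+Cr^{-\mu}$. This settles the case $\lambda=0$, as $U\ge0$. If $\lambda>0$, choose $k$ with $\kappa_k<\lambda=\kappa_{k+1}$ and set $\gamma=\min\{\mu/2,\lambda-\kappa_k\}$. Since $U$ is bounded, \eqref{eq:mono}, Lemma \ref{lem:temple} and Proposition \ref{prop:steklov} give, for large $r$,
\[
rU'\ge2(U-\kappa_k)(\lambda-U)-Cr^{-\mu}\ge\gamma(\lambda-U)-Cr^{-\mu}.
\]
The second inequality holds because $2(U-\kappa_k)-\gamma$ is bounded and eventually positive, while $\lambda-U\ge-Cr^{-\mu}$. Thus $\big(r^\gamma(\lambda-U)\big)'\le Cr^{\gamma-\mu-1}$. The right side is integrable, so \eqref{eq:rate} follows.

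\medskip
\noindent\textbf{Step 3: the profile.}
Set $\tau=\gamma/2$. Dividing \eqref{eq:mono} by $r$ and integrating, we get
\[
2\int_\rho^\infty S\,\frac{dr}r\le\lambda-U(\rho)+C\rho^{-\mu}\le C\rho^{-2\tau}.
\]
This is the first estimate in \eqref{eq:asymp}.

By \eqref{eq:I'} and \eqref{eq:rate}, $r^{-2\lambda}I$ converges to a positive number. The function $\tilde u=r^{-\lambda}u$ satisfies
\[
\norm{r\tilde u'}_r^2=r^{-2\lambda}\norm{ru'-\lambda u}_r^2=r^{-2\lambda}I\,\big(S+(U-\lambda)^2\big),
\]
and hence
\begin{equation}\label{eq:tildeu}
\int_\rho^\infty\norm{r\tilde u'}_X^2\,\frac{dr}r\le C\rho^{-2\tau}.
\end{equation}
By the Cauchy--Schwarz inequality, $\int_\rho^{2\rho}\norm{\tilde u'}_X\,dr\le C\rho^{-\tau}$. Summing over dyadic intervals shows that $\tilde u(\rho,\cdot)$ converges in $L^2(\Sigma)$ to a limit $\Theta_u$, at the rate claimed in \eqref{eq:asymp}. Moreover $\norm{\Theta_u}_X^2=\lim r^{-2\lambda}I>0$.

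\medskip
\noindent\textbf{Step 4: orthogonality.}
Let $\tilde v=r^{-\lambda(v)}v$. By \eqref{eq:green} we have $\inner{ru'}{v}_r=\inner{u}{rv'}_r$, which can be rewritten as
\[
\big(\lambda(u)-\lambda(v)\big)\inner{\tilde u}{\tilde v}_r=\inner{\tilde u}{r\tilde v'}_r-\inner{r\tilde u'}{\tilde v}_r .
\]
By \eqref{eq:tildeu}, the right side is square integrable at infinity with respect to $dr/r$. The left side converges to $(\lambda(u)-\lambda(v))\inner{\Theta_u}{\Theta_v}_X$, so this limit is zero. \qed

\begin{thebibliography}{99}

\bibitem{almgren} F. J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, Minimal submanifolds and geodesics, North-Holland, 1979, 1--6.

\bibitem{aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

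\bibitem{bernstein} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, arXiv:1708.07085.

\bibitem{cailai} X. Cai and M. Lai, \emph{Dimension of polynomial growth harmonic functions on locally conformally flat manifolds with nonnegative Ricci curvature}, arXiv:2608.04553.

\bibitem{cggs} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions with polynomial growth}, J. Differential Geom. \textbf{46} (1997), 1--77.

\bibitem{ding} Y. Ding, \emph{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. \textbf{132} (2004), 543--551.

\bibitem{fs} C. Foias and J.-C. Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. \textbf{33} (1984), 459--477.

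\bibitem{gl} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{huang} X.-T. Huang, \emph{On the asymptotic behavior of the dimension of spaces of harmonic functions with polynomial growth}, arXiv:1705.05008.

\bibitem{kato} T. Kato, \emph{On the upper and lower bounds of eigenvalues}, J. Phys. Soc. Japan \textbf{4} (1949), 334--339.

\bibitem{law} M. B. Law, \emph{Drift-harmonic functions with polynomial growth on asymptotically paraboloidal manifolds}, arXiv:2501.05119.

\bibitem{lin} F.-H. Lin, \emph{Asymptotically conic elliptic operators and Liouville type theorems}, Geometric analysis and the calculus of variations, International Press, 1996, 217--238.

\bibitem{moser} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

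\bibitem{temple} G. Temple, \emph{The theory of Rayleigh's principle as applied to continuous systems}, Proc. Roy. Soc. London Ser. A \textbf{119} (1928), 276--293.

\bibitem{xu} G. Xu, \emph{Three circles theorems for harmonic functions}, Math. Ann. \textbf{366} (2016), 1281--1317.

\end{thebibliography}

\end{document}
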